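\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bT}{\mathbf T}
\newcommand{\Leb}{\mathcal L^{md}}
\newcommand{\dA}{\dim_{\rm AFF}}
\newcommand{\dL}{\dim_{\rm LY}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Projections of typical self-affine sets and measures]{A short proof of the projection theorems for typical self-affine sets and measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\ldots,T_m$ be invertible $d\times d$ real matrices of norm less than $1/2$, and let $W$ be a subspace of $\R^d$. Feng and Xie, and independently Morris and Sert, determined the dimensions of the projections onto $W$ of the attractor of $\{T_ix+a_i\}_{i=1}^m$ and of its ergodic measures, for almost all translations $(a_1,\ldots,a_m)$. We give short proofs of all parts of the two main theorems of Feng and Xie. The formula for sets is obtained without ergodic theory: a lemma on pairs of seminorms leads directly to a Frostman measure on the symbolic space. As a by-product, we obtain the sharp bound for the number of values that the projected affinity dimension can take.
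\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The aim of this paper is to give short proofs of the theorems of Feng and Xie \cite{FX} on the projections of typical self-affine sets and measures onto a prescribed subspace.

Marstrand's theorem describes almost every projection of a set, but gives no information about a particular one. Much work has gone into finding out what more is true of dynamically defined sets; see the survey \cite{Fal26}. We first fix notation. We write $\dim_{\rm H}$ and $\dim_{\rm B}$ for Hausdorff and box-counting dimension. The lower and upper local dimensions $\underline{\dim}_{\rm loc}(\eta,z)$ and $\overline{\dim}_{\rm loc}(\eta,z)$ of a measure $\eta$ are the lower and upper limits of $\log\eta(B(z,r))/\log r$ as $r\to0$, where $B(z,r)$ is the closed ball. When they agree we write $\dim_{\rm loc}(\eta,z)$. The $\eta$-essential infimum and supremum of the lower local dimension are denoted by $\underline{\dim}_{\rm H}\eta$ and $\overline{\dim}_{\rm H}\eta$, and those of the upper local dimension by $\underline{\dim}_{\rm P}\eta$ and $\overline{\dim}_{\rm P}\eta$.

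Throughout, $\bT=(T_1,\ldots,T_m)$ is a tuple of invertible $d\times d$ real matrices with $\|T_i\|<1$. We take $m\ge2$, since for $m=1$ every dimension below is zero. Let $\sigma$ be the shift on $\Sigma=\{1,\ldots,m\}^\N$, let $\Sigma_n$ be the set of words of length $n$, and put $\Sigma_*=\bigcup_{n\ge0}\Sigma_n$. A word $I=i_1\ldots i_n$ determines a cylinder $[I]$ and a matrix $T_I=T_{i_1}\cdots T_{i_n}$. The first $n$ letters of $x\in\Sigma$ form the word $x|n$. For $\ba=(a_1,\ldots,a_m)\in\R^{md}$, the iterated function system $\{z\mapsto T_iz+a_i\}_{i=1}^m$ has coding map and attractor
\[
\pi^\ba x=\sum_{n\ge0}T_{x|n}\,a_{x_{n+1}},\qquad K^\ba=\pi^\ba(\Sigma).
\]

Let $\alpha_1(A)\ge\cdots\ge\alpha_d(A)$ be the singular values of a matrix $A$. With the convention $0^0=1$, the singular value function is
\[
\varphi^s(A)=\prod_{j=1}^d\alpha_j(A)^{\theta_j(s)},\qquad \theta_j(s)=\min\{1,\max\{0,s-j+1\}\},
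\]
for $0\le s\le d$, and $\varphi^s(A)=|\det A|^{s/d}$ for $s>d$. For a nonzero subspace $W\subset\R^d$ with orthogonal projection $P_W$, put
\[
\dA(\bT,W)=\inf\Big\{s\ge0\colon\sum_{I\in\Sigma_*}\varphi^s(P_WT_I)<\infty\Big\}.
\]
The number $\dA(\bT)=\dA(\bT,\R^d)$ is the affinity dimension. Under the hypothesis
\begin{equation}\label{e-norm}
\|T_i\|<1/2\qquad(1\le i\le m),
\end{equation}
the Hausdorff and box-counting dimensions of $K^\ba$ equal $\min\{d,\dA(\bT)\}$ for $\Leb$-a.e.~$\ba$. This is Falconer's theorem \cite{Fal88}, with the constant $1/2$ due to Solomyak \cite{Sol}. Its counterpart for an ergodic measure $\mu$, due to Jordan, Pollicott and Simon \cite{JPS}, involves the Lyapunov dimension $\dL(\mu,\bT)$, which is recalled in Section~\ref{S-erg}.

Let $G(d,k)$ be the Grassmannian of $k$-dimensional subspaces, with invariant probability measure $\gamma_{d,k}$. We write $A^{\wedge q}$ and $W^{\wedge q}$ for exterior powers of matrices and of subspaces. A family of linear maps is \emph{irreducible} if its members have no common invariant subspace other than $\{0\}$ and the whole space. The first theorem concerns sets.

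\begin{thm}\label{thm1}
Let $1\le k\le d-1$ and $\ell=\lceil\min\{k,\dA(\bT)\}\rceil$.
\begin{itemize}
\item[(i)] The number of values of $\dA(\bT,W)$, $W\in G(d,k)$, is at most
\begin{equation}\label{e-count}
\binom{d-k+\ell}{\ell}\le\min_{\ell\le q\le k}\left\{\binom dq-\binom kq+1\right\}.
\end{equation}
If $\{T_i^{\wedge q}\}_{i=1}^m$ is irreducible for some integer $q\in[\ell,k]$, then every $W\in G(d,k)$ satisfies
\begin{equation}\label{e-full}
\dA(\bT,W)=\min\{k,\dA(\bT)\}.
\end{equation}
\item[(ii)] For any $\bT$, equality \eqref{e-full} holds for $\gamma_{d,k}$-a.e.~$W$.
\item[(iii)] Assume \eqref{e-norm} and let $W\in G(d,k)$. Then for $\Leb$-a.e.~$\ba$,
\[
\dim_{\rm H}P_W(K^\ba)=\dim_{\rm B}P_W(K^\ba)=\dA(\bT,W).
\]
The limit $\lim_n\frac1n\log\sum_{I\in\Sigma_n}\varphi^k(P_WT_I)$ exists, and if it is positive then $\mathcal H^k(P_W(K^\ba))>0$ for $\Leb$-a.e.~$\ba$.
\end{itemize}
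\end{thm}

The second theorem concerns an ergodic $\sigma$-invariant probability measure $\mu$ on $\Sigma$. For $W\in G(d,k)$ put
\[
S_n(\mu,\bT,W,x)=\sup\{s\in[0,k]\colon\varphi^s(P_WT_{x|n})\ge\mu([x|n])\}.
\]
Let $S(\mu,\bT,W,x)$ be the limit of this sequence where it exists, and let $\underline S(\mu,\bT,W)$ and $\overline S(\mu,\bT,W)$ be its $\mu$-essential infimum and supremum in $x$. Call $\mu$ \emph{supermultiplicative} if $\mu([IJ])\ge\kappa\mu([I])\mu([J])$ for some $\kappa>0$ and all $I,J\in\Sigma_*$.

\begin{thm}\label{thm2}
Let $1\le k\le d-1$, let $\mu$ be ergodic, and put $\ell'=\lceil\min\{k,\dL(\mu,\bT)\}\rceil$. Write $\eta^\ba=(P_W\pi^\ba)_*\mu$. There is a Borel set $\Sigma'$ of full $\mu$-measure for which the following hold.
\begin{itemize}
\item[(i)] $S(\mu,\bT,W,x)$ exists for all $(W,x)\in G(d,k)\times\Sigma'$, and it takes at most $\binom{d-k+\ell'}{\ell'}$ values on this set.
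\item[(ii)] For all $W\in G(d,k)$ and $\ba\in\R^{md}$,
\[
\overline{\dim}_{\rm loc}(\eta^\ba,P_W\pi^\ba x)\le S(\mu,\bT,W,x)\quad\text{for $\mu$-a.e.~$x$}.
\]
Hence $\underline{\dim}_{\rm H}\eta^\ba\le\underline{\dim}_{\rm P}\eta^\ba\le\underline S(\mu,\bT,W)$ and $\overline{\dim}_{\rm H}\eta^\ba\le\overline{\dim}_{\rm P}\eta^\ba\le\overline S(\mu,\bT,W)$.
\item[(iii)] If $\mu$ is fully supported and supermultiplicative, then $\underline S(\mu,\bT,W)=\overline S(\mu,\bT,W)$ for every $W\in G(d,k)$. If in addition $\{T_i^{\wedge q}\}_{i=1}^m$ is irreducible for some integer $q\in[\ell',k]$, then every $W\in G(d,k)$ satisfies
\begin{equation}\label{e-fullS}
\underline S(\mu,\bT,W)=\overline S(\mu,\bT,W)=\min\{k,\dL(\mu,\bT)\}.
\end{equation}
\item[(iv)] Assume \eqref{e-norm} and let $W\in G(d,k)$. Then for $\Leb$-a.e.~$\ba$,
\[
\dim_{\rm loc}(\eta^\ba,P_W\pi^\ba x)=S(\mu,\bT,W,x)\quad\text{for $\mu$-a.e.~$x$},
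\]
so that all the inequalities in {\rm(ii)} are equalities. Moreover, with or without \eqref{e-norm}, equality \eqref{e-fullS} holds for $\gamma_{d,k}$-a.e.~$W$.
\end{itemize}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{FX}, where the bound in Theorem~\ref{thm1}(i) is the right-hand side of \eqref{e-count}. The left-hand side appears to be new, and it is sharp (Section~\ref{S7}). Morris and Sert \cite{MS} independently proved versions of Theorems~\ref{thm1}(iii) and~\ref{thm2}(iv). The upper bound in Theorem~\ref{thm1}(iii) is due to Morris; see \cite{Mor,MS}. Projections of individual systems, as opposed to typical ones, call for quite different methods; see for example \cite{HS,BHR,BKK}.

We know of two earlier proofs of the lower bound in Theorem~\ref{thm1}(iii), and both go through invariant measures. Feng and Xie analyse the Oseledets splitting on exterior powers, introduce an auxiliary subadditive potential, and apply Theorem~\ref{thm2}(iv) to its equilibrium measure. Morris and Sert develop a thermodynamic formalism for linear images and use its equilibrium states. Both papers point to the same obstacle to a direct argument like Falconer's: the function $I\mapsto\varphi^s(P_WT_I)$ is not submultiplicative.

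Our starting point is that submultiplicativity on average is enough. We show that
\begin{equation}\label{e-key}
\sum_{J\in\Sigma_n}\varphi^s(P_WT_{IJ})\le C\,\varphi^s(P_WT_I)\sum_{J\in\Sigma_n}\varphi^s(P_WT_J)
\end{equation}
with $C$ independent of $I$ and $n$. Now give each cylinder $[I]$ of length $n$ a mass proportional to $\varphi^s(P_WT_I)$, and let $n\to\infty$ along a suitable subsequence. When $s<\dA(\bT,W)$, inequality \eqref{e-key} shows that the limit measure satisfies $\nu([I])\le C\varphi^s(P_WT_I)$, and the classical transversality argument finishes the proof. No invariant measure, ergodic theorem or algebraic group is involved.

Inequality \eqref{e-key} has close antecedents. Summed over $I$, it gives the approximate subadditivity of Morris and Sert \cite[Theorem~1(a)]{MS}. It rests on choosing finitely many words that serve two exterior powers at once, an idea used by Bochi and Morris \cite{BM} by way of the components of an algebraic group. Our contribution is to obtain it from a short lemma on seminorms (Lemma~\ref{lem-semi}) and to use it to construct $\nu$. The construction is in the spirit of Patterson's \cite{Pat}.

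The other assertions involve some ergodic theory, and there are three further simplifications. First, a basis adapted both to $W$ and to the Oseledets filtration reduces the computation of growth rates to a diagonal matrix, so no estimates of angles are needed. Second, one statement about linear spans (Proposition~\ref{pro-span}) gives all of Theorem~\ref{thm1}(i)--(ii). The assertions about almost every $W$ then no longer depend on Marstrand-type theorems, on the dimension formulae of \cite{Fal88,JPS}, or on exact dimensionality \cite{Feng23}. Third, Theorem~\ref{thm2}(iii) follows from a direct zero--one law. Apart from textbook facts, we quote only the theorems of Oseledets, Kingman and Shannon--McMillan--Breiman and the subadditive variational principle. No result of \cite{FX} or \cite{MS} is assumed, and ideas taken from these papers are credited where they occur.

Section~\ref{S2} contains preliminaries. In Section~\ref{S3} we prove \eqref{e-key} and construct $\nu$. Section~\ref{S4} treats the Lyapunov exponents of a subspace. Theorem~\ref{thm2} is proved in Section~\ref{S5} and Theorem~\ref{thm1} in Section~\ref{S6}, and Section~\ref{S7} has two remarks. The proof of Theorem~\ref{thm1}(iii) can be read directly after Sections~\ref{S-sv}--\ref{S-tr} and~\ref{S3}.

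\section{Preliminaries}\label{S2}

Put $\alpha_-=\min_i\alpha_d(T_i)$ and $\alpha_+=\max_i\|T_i\|$. The transpose of $A$ is $A^*$. The letters $c$ and $C$ denote positive constants, which may change from line to line.

\subsection{Singular values}\label{S-sv}

We have $\alpha_j(A^*)=\alpha_j(A)$. By the min--max principle, also for rectangular matrices,
\begin{equation}\label{e-minmax}
\|Au\|\le c\|Bu\|\ \text{ for all }u\quad\Longrightarrow\quad\alpha_j(A)\le c\,\alpha_j(B).
\end{equation}
In particular $\alpha_j(LAM)\le\|L\|\|M\|\alpha_j(A)$. For an integer $q\ge0$ and $q\le s\le q+1\le d$,
\begin{equation}\label{e-wedge}
\varphi^s(A)=\|A^{\wedge q}\|^{q+1-s}\,\|A^{\wedge(q+1)}\|^{s-q}.
\end{equation}
Since $(AB)^{\wedge q}=A^{\wedge q}B^{\wedge q}$, it follows that $\varphi^s(AB)\le\varphi^s(A)\varphi^s(B)$.

\begin{lem}\label{lem-sv}
Let $W$ be a nonzero subspace, $1\le j\le\dim W$, $0\le s\le\dim W$ and $I\in\Sigma_n$.
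\begin{itemize}
\item[(i)] $\alpha_-^n\le\alpha_j(P_WT_I)\le\alpha_+^n$, and $\alpha_-\le\alpha_j(P_WT_{Ii})/\alpha_j(P_WT_I)\le1$ for each letter $i$.
\item[(ii)] For every $A\in{\rm GL}_d(\R)$,
\[
\alpha_-^{ns}\,\varphi^s(P_{T_I^*W}A)\le\varphi^s(P_WT_IA)\le\varphi^s(P_WT_I)\,\varphi^s(P_{T_I^*W}A).
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply \eqref{e-minmax} to the transposes, using $\alpha_-\|u\|\le\|T_i^*u\|\le\alpha_+\|u\|$. The kernel of $P_WT_I$ is $(T_I^*W)^\perp$, so $P_WT_I=P_WT_IP_{T_I^*W}$. This gives the upper bound in (ii). Together with (i) it also gives $\|P_WT_Iu\|\ge\alpha_-^n\|P_{T_I^*W}u\|$, and the lower bound follows from \eqref{e-minmax}.
\end{proof}

\subsection{Covering a cylinder}

The next lemma is Falconer's covering argument \cite{Fal88}.

\begin{lem}\label{lem-cover}
Fix $\ba\in\R^{md}$, $W\in G(d,k)$ and $s\in(0,k]$, and put $r_I=\alpha_{\lceil s\rceil}(P_WT_I)$. There is $C$ such that every cylinder $[I]$ can be partitioned into at most $C\varphi^s(P_WT_I)\,r_I^{-s}$ Borel pieces whose images under $P_W\pi^\ba$ have diameter at most $r_I$.
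\end{lem}

\begin{proof}
Choose $R$ with $K^\ba\subset B(0,R)$. The image of $[I]$ lies in a translate of the ellipsoid $P_WT_IB(0,R)$, and hence in a box with sides $2R\alpha_j(P_WT_I)$. This box is covered by disjoint half-open cubes of diameter $r_I$, in number at most
\[
\prod_{j=1}^d\Big(1+\frac{2R\sqrt d\,\alpha_j(P_WT_I)}{r_I}\Big)\le C\prod_{j<\lceil s\rceil}\frac{\alpha_j(P_WT_I)}{r_I}=C\varphi^s(P_WT_I)\,r_I^{-s}.
\]
Take the preimages of these cubes in $[I]$.
\end{proof}

\subsection{Transversality}\label{S-tr}

The following lemma combines the transversality estimate of \cite{Fal88,Sol,JPS} with the usual integration over parameters \cite{PS,HK,FLM}. We include a proof because the projected form is needed.

\begin{lem}\label{lem-trans}
Assume \eqref{e-norm}. Let $W\in G(d,k)$ and $s\in(0,k]$, and let $\nu$ be a Borel probability measure on $\Sigma$. Put $g^\ba=P_W\pi^\ba$, $\nu^\ba=g^\ba_*\nu$ and
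\[
\Phi(x)=\sum_{n\ge0}\frac{\nu([x|n])}{\varphi^s(P_WT_{x|n})}.
\]
Then for $\Leb$-a.e.~$\ba$, at $\nu$-a.e.~$x$ with $\Phi(x)<\infty$,
\begin{equation}\label{e-dens}
\underline{\dim}_{\rm loc}(\nu^\ba,g^\ba x)\ge s\qquad\text{and}\qquad\liminf_{r\to0}r^{-s}\nu^\ba(B(g^\ba x,r))<\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $B_\rho$ be the ball of radius $\rho$ about $0$ in $\R^{md}$. We claim that if $x\ne y$ have longest common prefix $I$, then for all $r>0$,
\begin{equation}\label{e-trans}
\Leb\{\ba\in B_\rho\colon\|g^\ba x-g^\ba y\|\le r\}\le\frac{Cr^s}{\varphi^s(P_WT_I)},
\end{equation}
with $C$ independent of $x$, $y$ and $r$. Write $x=Ix'$ and $y=Iy'$. Then $g^\ba x-g^\ba y=P_WT_IL\ba$, where $L\ba=\pi^\ba x'-\pi^\ba y'$ is linear in $\ba$. Given a unit vector $u\in\R^d$, take $a_{x'_1}=u$, $a_{y'_1}=-u$, and all other $a_i=0$. This gives
\[
\sqrt2\,\|L^*u\|\ge\langle L\ba,u\rangle\ge2-2\sum_{n\ge1}\alpha_+^n>0.
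\]
By \eqref{e-minmax}, applied to the transposes, $\alpha_j(P_WT_IL)\ge c\,\alpha_j(P_WT_I)$ with $c$ depending only on $\alpha_+$. In the orthonormal coordinates on $\R^{md}$ given by the singular value decomposition of $P_WT_IL$, the set in \eqref{e-trans} therefore lies in a box of volume
\[
(2\rho)^{md}\prod_{j=1}^k\min\Big\{1,\frac r{c\rho\,\alpha_j(P_WT_I)}\Big\}.
\]
Since $\min\{1,t\}\le t^{\theta_j(s)}$, the claim follows.

Fix $x$ with $\Phi(x)<\infty$, so that in particular $\nu(\{x\})=0$. Put $u_n(\ba)=2^{ns}\nu^\ba(B(g^\ba x,2^{-n}))$. Integrating \eqref{e-trans} in $y$ gives $\int_{B_\rho}u_n\,d\ba\le C\Phi(x)$ for all $n$. Hence, for a.e.~$\ba\in B_\rho$, we have $\sum_n n^{-2}u_n(\ba)<\infty$ and, by Fatou's lemma, $\liminf_nu_n(\ba)<\infty$. These two facts imply \eqref{e-dens}. Now apply Fubini's theorem and let $\rho\to\infty$.
\end{proof}

\subsection{Lyapunov dimension and the variational principle}\label{S-erg}

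An ergodic measure $\mu$ has entropy $h_\mu(\sigma)$ and Lyapunov exponents
\[
\Lambda_j=\lim_{n\to\infty}\frac1n\int\log\alpha_j(T_{x|n})\,d\mu(x),\qquad0>\Lambda_1\ge\cdots\ge\Lambda_d.
\]
Its Lyapunov dimension $\dL(\mu,\bT)$ is the unique $s\ge0$ for which $h_\mu(\sigma)+\lim_n\frac1n\int\log\varphi^s(T_{x|n})\,d\mu=0$. Thus, for $k\le d$,
\begin{equation}\label{e-LY}
\min\{k,\dL(\mu,\bT)\}=\max\Big\{s\in[0,k]\colon h_\mu(\sigma)+\sum_j\theta_j(s)\Lambda_j\ge0\Big\}.
\end{equation}

The next theorem is the subadditive variational principle \cite[Theorem~1.1]{CFH}, combined with the existence of ergodic equilibrium measures \cite[Proposition~3.5]{Feng11} and Kingman's theorem. It is used only in Proposition~\ref{pro-span}.

\begin{thm}\label{thm-VP}
Let $\psi\colon\Sigma_*\to(0,\infty)$ satisfy $\psi(IJ)\le\psi(I)\psi(J)$ for all $I,J$. Then there is an ergodic measure $\mu$ such that, for $\mu$-a.e.~$x$,
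\[
h_\mu(\sigma)+\lim_{n\to\infty}\frac1n\log\psi(x|n)=\lim_{n\to\infty}\frac1n\log\sum_{I\in\Sigma_n}\psi(I).
\]
\end{thm}

\section{Finite domination and a key proposition}\label{S3}

On a bounded subset of a finite-dimensional space, every seminorm is controlled by its values on a finite spanning subset. By \eqref{e-wedge}, we need to control two seminorms at one and the same point. The next lemma does this.

\begin{lem}\label{lem-semi}
Let $X$ be a finite-dimensional real vector space, and let $\mathcal S\subset X\setminus\{0\}$ be nonempty and bounded. There are a finite set $F\subset\mathcal S$ and a constant $C$ with the following property. For every $v\in\mathcal S$ and any two seminorms $N_1,N_2$ on $X$, some $u\in F$ satisfies
\[
N_1(v)\le CN_1(u)\quad\text{and}\quad N_2(v)\le CN_2(u).
\]
\end{lem}

\begin{proof}
The quadratic forms on $X$ form a finite-dimensional space. So there is a finite $F\subset\mathcal S$ such that every quadratic form vanishing on $F$ vanishes on $\mathcal S$. As $\mathcal S$ is bounded and $F$ has finitely many subsets, there is $C$ such that, for every $F'\subset F$, each $v\in\mathcal S\cap\spn F'$ can be written as $\sum_{u\in F'}c_uu$ with $\sum|c_u|\le C$.

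Given $v$, $N_1$ and $N_2$, put $F_i=\{u\in F\colon CN_i(u)<N_i(v)\}$. Then $v\notin\spn F_i$, since otherwise $N_i(v)\le C\max_{u\in F_i}N_i(u)<N_i(v)$. Choose a linear functional $f_i$ that vanishes on $F_i$ but not at $v$. The quadratic form $f_1f_2$ vanishes on $F_1\cup F_2$ but not at $v$. Hence $F\ne F_1\cup F_2$, and any $u\in F\setminus(F_1\cup F_2)$ is as required.
\end{proof}

\begin{cor}\label{cor-dom}
For each nonzero subspace $W$ there are a finite set $\mathcal F\subset\Sigma_*$ and a constant $C$ such that
\[
\varphi^s(P_{T_I^*W}A)\le C\max_{J\in\mathcal F}\varphi^s(P_{T_J^*W}A)
\]
for all $I\in\Sigma_*$, $A\in{\rm GL}_d(\R)$ and $s\in[0,\dim W]$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-semi} to the set of tuples $\big((P_{T_I^*W})^{\wedge q}\big)_{q=0}^d$, $I\in\Sigma_*$, in the space $\bigoplus_q{\rm End}((\R^d)^{\wedge q})$. For each $j$, the map $(M_q)_q\mapsto\|M_jA^{\wedge j}\|$ is a seminorm on this space. By \eqref{e-wedge}, $\varphi^s(P_{T_I^*W}A)$ is a weighted geometric mean of two of these seminorms.
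\end{proof}

For $0\le s\le\dim W$, write $Z_n(W,s)=\sum_{I\in\Sigma_n}\varphi^s(P_WT_I)$. Lemma~\ref{lem-sv}(i) gives $Z_{n+1}(W,s)\le mZ_n(W,s)$. Combining this with Lemma~\ref{lem-sv}(ii), we get, for every word $J$,
\begin{equation}\label{e-shift}
Z_n(T_J^*W,s)\le\alpha_-^{-s|J|}Z_{n+|J|}(W,s)\le(m\alpha_-^{-s})^{|J|}Z_n(W,s).
\end{equation}

\begin{pro}\label{pro-key}
Let $W$ be a nonzero subspace and $0\le s\le\dim W$. The limit
\[
P(W,s)=\lim_{n\to\infty}\frac1n\log Z_n(W,s)
\]
exists and is finite. For every $t<P(W,s)$ there are a Borel probability measure $\nu$ on $\Sigma$ and a constant $C$ such that
\begin{equation}\label{e-frost}
\nu([I])\le Ce^{-t|I|}\varphi^s(P_WT_I)\qquad\text{for all }I\in\Sigma_*.
\end{equation}
\end{pro}

\begin{proof}
Write $Z_n=Z_n(W,s)$. By Corollary~\ref{cor-dom} and \eqref{e-shift},
\[
Z_n(T_I^*W,s)\le C\sum_{J\in\mathcal F}Z_n(T_J^*W,s)\le C'Z_n
\]
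for all $I\in\Sigma_*$ and $n\ge0$, with $C'$ independent of $I$ and $n$. So Lemma~\ref{lem-sv}(ii) gives inequality \eqref{e-key}:
\begin{equation}\label{e-key2}
\sum_{J\in\Sigma_n}\varphi^s(P_WT_{IJ})\le\varphi^s(P_WT_I)\,Z_n(T_I^*W,s)\le C'\varphi^s(P_WT_I)\,Z_n.
\end{equation}
Summing over $I\in\Sigma_p$ yields $Z_{p+n}\le C'Z_pZ_n$. Hence the limit exists, and it is finite by Lemma~\ref{lem-sv}(i).

Let $t<P(W,s)$. Since $e^{-tn}Z_n\to\infty$, there are infinitely many $n$ at which this sequence is at least as large as all its earlier terms. For such $n$,
\[
Z_{n-p}/Z_n\le e^{-tp}\qquad(0\le p\le n).
\]
Let $\nu_n$ be any probability measure that gives mass $\varphi^s(P_WT_J)/Z_n$ to $[J]$ for each $J\in\Sigma_n$. If $|I|=p\le n$, then by \eqref{e-key2},
\[
\nu_n([I])\le C'\varphi^s(P_WT_I)\frac{Z_{n-p}}{Z_n}\le C'e^{-tp}\varphi^s(P_WT_I).
\]
Cylinders are open and closed, so any weak limit point of these $\nu_n$ satisfies \eqref{e-frost}.
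\end{proof}

By Lemma~\ref{lem-sv}(i), the difference quotients of $P(W,\cdot)$ lie between $\log\alpha_-$ and $\log\alpha_+<0$. Also $P(W,0)=\log m>0$. The series defining $\dA(\bT,W)$ converges where $P(W,s)<0$ and diverges where $P(W,s)>0$. Therefore, for $1\le q\le\dim W$,
\begin{equation}\label{e-zero}
\min\{q,\dA(\bT,W)\}=\max\{s\in[0,q]\colon P(W,s)\ge0\}.
\end{equation}
Finally, \eqref{e-shift} shows that
\begin{equation}\label{e-mono}
P(T_J^*W,s)\le P(W,s)\qquad\text{for all }J\in\Sigma_*.
\end{equation}

\section{Oseledets's theorem and the exponents of a subspace}\label{S4}

In this section $\mu$ is an ergodic measure. We use the Shannon--McMillan--Breiman theorem \cite{Pet} and Oseledets's theorem \cite[Chapter~3]{Arn} in the following form.

\begin{thm}\label{thm-Os}
There is a Borel set $\Sigma'$ with $\mu(\Sigma')=1$ such that, for each $x\in\Sigma'$:
\begin{enumerate}
\item $\frac1n\log\mu([x|n])\to-h_\mu(\sigma)$;
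\item $\frac1n\log|\det T_{x|n}|\to\Lambda_1+\cdots+\Lambda_d$;
\item there are subspaces $\R^d=F_1(x)\supset\cdots\supset F_{d+1}(x)=\{0\}$, with $\dim F_i(x)=d+1-i$, such that $\frac1n\log\|T_{x|n}^*v\|\to\Lambda_i$ for all $v\in F_i(x)\setminus F_{i+1}(x)$.
\end{enumerate}
\end{thm}

In (3) one takes any complete flag refining the Oseledets filtration of the cocycle $x\mapsto T_{x_1}^*$. We do not need it to depend measurably on $x$.

Let $x\in\Sigma'$, and let $W$ have dimension $k\in\{1,\ldots,d\}$. The dimension of $W\cap F_i(x)$ drops by at most one at each step. So $W$ meets $F_i(x)\setminus F_{i+1}(x)$ for exactly $k$ indices $i$, which we denote by $p_1<\cdots<p_k$. These are the pivot positions of \cite{FX}, and the next lemma contains what we need of \cite[Sections~2.3 and~3]{FX}. The comparison with a diagonal matrix in its proof is a standard way to express Lyapunov regularity; compare \cite{Kai}.

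\begin{lem}\label{lem-exp}
Let $x$, $W$ and $p_1,\ldots,p_k$ be as above.
\begin{itemize}
\item[(i)] For $1\le j\le k$, the limit $\lambda_j(W,x)=\lim_n\frac1n\log\alpha_j(P_WT_{x|n})$ exists and equals $\Lambda_{p_j}$. In particular, $\lambda_j(W,x)\le\Lambda_j=\lambda_j(\R^d,x)$.
\item[(ii)] Let $1\le q\le k$, and let $\mathcal V$ be a family of subspaces of dimension at least $q$ with $W^{\wedge q}\subset\sum_{V\in\mathcal V}V^{\wedge q}$. Then some $V\in\mathcal V$ satisfies $\lambda_j(V,x)\ge\lambda_j(W,x)$ for all $j\le q$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $v_i\in F_i(x)\setminus F_{i+1}(x)$ for $1\le i\le d$, taking $v_i\in W$ whenever possible. The $v_i$ form a basis of $\R^d$, and $v_{p_1},\ldots,v_{p_k}$ span $W$. Define linear maps by $\Delta v_i=e^{\Lambda_i}v_i$ and $R_n=T_{x|n}^*\Delta^{-n}$. By Theorem~\ref{thm-Os}, $\|R_n\|\le e^{o(n)}$ and $|\det R_n|=e^{o(n)}$, so every singular value of $R_n$ is $e^{o(n)}$. Hence, for every subspace $V$,
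\begin{equation}\label{e-diag}
\alpha_j(P_VT_{x|n})=\alpha_j(R_n\Delta^nP_V)=e^{o(n)}\alpha_j(\Delta^nP_V).
\end{equation}
Let $q\le k$ and $U=\spn\{v_{p_1},\ldots,v_{p_q}\}$. The map $\Delta|_U$ is diagonal in this basis. So for $j\le q$, the ratio $\alpha_j(\Delta^nP_U)/e^{n\Lambda_{p_j}}$ is bounded away from $0$ and $\infty$. Taking $q=k$ proves (i).

For (ii), let $\Pi$ be the projection onto $U$ along the remaining $v_i$. It commutes with $\Delta$. The map $\Pi^{\wedge q}$ does not vanish on $W^{\wedge q}$, so it does not vanish on $V^{\wedge q}$ for some $V\in\mathcal V$. This means that $\Pi V=U$, and so $P_U=\Pi P_VM$ for some matrix $M$. Then $\Delta^nP_U=\Pi\Delta^nP_VM$, whence $\alpha_j(\Delta^nP_U)\le C\alpha_j(\Delta^nP_V)$. Now use \eqref{e-diag}.
\end{proof}

For $x\in\Sigma'$ and $0\le s\le\dim W$, we may therefore define
\begin{equation}\label{e-Gamma}
\Gamma_s(W,x)=\lim_{n\to\infty}\frac1n\log\frac{\varphi^s(P_WT_{x|n})}{\mu([x|n])}=h_\mu(\sigma)+\sum_{j=1}^{\dim W}\theta_j(s)\lambda_j(W,x).
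\end{equation}
This is continuous and strictly decreasing in $s$, and it is nonnegative at $s=0$.

\section{Proof of Theorem \ref{thm2}}\label{S5}

Let $\Sigma'$ be as in Theorem~\ref{thm-Os}. We write $S(W,x)$ for $S(\mu,\bT,W,x)$ and put $s_0=\min\{k,\dL(\mu,\bT)\}$.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $x\in\Sigma'$ and $s\in[0,k]$. For all large $n$, we have $S_n\ge s$ if $\Gamma_s(W,x)>0$, and $S_n\le s$ if $\Gamma_s(W,x)<0$. Hence $S(W,x)$ exists, and
\begin{equation}\label{e-S}
S(W,x)=\max\{s\in[0,k]\colon\Gamma_s(W,x)\ge0\}.
\end{equation}
Compare this with \eqref{e-LY}. Since $\lambda_j(W,x)\le\Lambda_j$, we obtain
\begin{equation}\label{e-top}
S(W,x)\le s_0\le\ell',\quad\text{and}\quad S(W,x)=s_0\ \text{ if }\lambda_j(W,x)=\Lambda_j\text{ for all }j\le\ell'.
\end{equation}
So the maximum in \eqref{e-S} may be taken over $[0,\ell']$, and it is determined by $\{p_1,\ldots,p_{\ell'}\}$. This is an $\ell'$-element subset of $\{1,\ldots,d-k+\ell'\}$, which gives the bound.
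\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We use an argument of Jordan (see \cite[Lemma~2.2]{FLM}), as in \cite{FX}. Fix $s\in(0,k]$, partition each cylinder as in Lemma~\ref{lem-cover}, and put $N_I=C\varphi^s(P_WT_I)r_I^{-s}$. For $I\in\Sigma_n$, call a piece of $[I]$ \emph{light} if its measure is less than $n^{-2}\mu([I])/N_I$. The light pieces of level $n$ have total measure at most $n^{-2}$. By the Borel--Cantelli lemma, for $\mu$-a.e.~$x$ and all large $n$,
\[
\eta^\ba\big(B(P_W\pi^\ba x,r_{x|n})\big)\ge\frac{\mu([x|n])}{Cn^2\varphi^s(P_WT_{x|n})}\,r_{x|n}^s.
\]
If $S(W,x)<s$, then $\Gamma_s(W,x)<0$, and the fraction tends to infinity. By Lemma~\ref{lem-sv}(i), $r_{x|n}\to0$ and $r_{x|(n+1)}\ge\alpha_-r_{x|n}$. Hence $\overline{\dim}_{\rm loc}(\eta^\ba,P_W\pi^\ba x)\le s$ for $\mu$-a.e.~$x$ with $S(W,x)<s$. Letting $s$ run through the rationals settles the points with $S(W,x)<k$. For the others, recall that a measure on a $k$-dimensional space has upper local dimension at most $k$ almost everywhere.
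\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
Fix $W\in G(d,k)$ and an integer $q\in[1,k]$. For $V\in G(d,k)$ and every $x\in\Sigma$, put
\[
\chi(V,x)=\limsup_{n\to\infty}\frac1n\log\varphi^q(P_VT_{x|n}).
\]
On $\Sigma'$ this equals $\lambda_1(V,x)+\cdots+\lambda_q(V,x)$. By Lemma~\ref{lem-sv}(ii), $\chi(T_I^*V,x)=\chi(V,Ix)$. We show that $\chi(W,\cdot)$ is constant $\mu$-a.e. (For Bernoulli measures this goes back to Furstenberg and Kifer \cite{FK} and Hennion \cite{Hen}.)

As in \cite{FX}, consider the increasing subspaces $X_p(V)=\sum_{|J|\le p}(T_J^*V)^{\wedge q}$. Since $X_{p+1}=X_p+\sum_i(T_i^*)^{\wedge q}X_p$, they are constant from $p=\tau:=\binom dq$ on. So $X_\tau(V)$ is invariant under the maps $(T_i^*)^{\wedge q}$, and hence under their inverses. In particular, $W^{\wedge q}\subset X_\tau(T_I^*W)$ for every word $I$. Lemma~\ref{lem-exp}(ii) now gives
\begin{equation}\label{e-return}
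\chi(W,x)\le\max_{|J|\le\tau}\chi(W,IJx)\qquad(x\in\Sigma',\ I\in\Sigma_*).
\end{equation}

Fix $t\in\R$, and put $E=\{x\colon\chi(W,x)>t\}$ and $E_I=\{x\colon Ix\in E\}$. The inequality $\mu(\{Ix\colon x\in A\})\ge\kappa\mu([I])\mu(A)$ holds for all cylinders $A$, and hence for all Borel sets $A$. Therefore
\begin{equation}\label{e-super}
\mu(E\cap[I])\ge\kappa\mu([I])\mu(E_I).
\end{equation}
Let $N$ be the number of words of length at most $\tau$. By \eqref{e-return}, for each $I$ there is such a word $J$ with $\mu(E_{IJ})\ge\mu(E)/N$. Then
\[
\mu(E\cap[I])\ge\mu(E\cap[IJ])\ge\kappa^2\mu([I])\mu([J])\mu(E)/N\ge c\,\mu(E)\mu([I]),
\]
where $c>0$ is independent of $I$ because $\mu$ has full support. The resulting inequality again extends from cylinders $[I]$ to all Borel sets. Applied to $\Sigma\setminus E$, it gives $\mu(E)\in\{0,1\}$. As $t$ is arbitrary, $\chi(W,\cdot)$ is a.e.~equal to a constant $\chi_q$. This holds for each $q\le k$. So every $\lambda_j(W,\cdot)$ is a.e.~constant, and by \eqref{e-S} so is $S(W,\cdot)$.

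Now suppose that $\{T_i^{\wedge q}\}_{i=1}^m$ is irreducible with $\ell'\le q\le k$. We may assume $q\ge1$, since \eqref{e-top} settles the case $\ell'=0$. The orthogonal complement of $X_\tau(W)$ is a proper subspace invariant under all $T_i^{\wedge q}$, so $X_\tau(W)=(\R^d)^{\wedge q}$. Lemma~\ref{lem-exp}(ii), applied to $\R^d$, gives
\[
\Lambda_1+\cdots+\Lambda_q\le\max_{|J|\le\tau}\chi(W,Jx)\qquad(x\in\Sigma').
\]
For $t=\chi_q$ the set $E$ is null, and by \eqref{e-super} so is each $E_J$. Thus $\Lambda_1+\cdots+\Lambda_q\le\chi_q$. This forces $\lambda_j(W,x)=\Lambda_j$ for all $j\le q$ and $\mu$-a.e.~$x$, and \eqref{e-top} gives \eqref{e-fullS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iv)]
If $0<s<S(W,x)$, then $\Gamma_s(W,x)>0$, so the terms $\mu([x|n])/\varphi^s(P_WT_{x|n})$ decay exponentially. Apply Lemma~\ref{lem-trans} with $\nu=\mu$ and each rational $s\in(0,k]$. It shows that for $\Leb$-a.e.~$\ba$, we have $\underline{\dim}_{\rm loc}(\eta^\ba,P_W\pi^\ba x)\ge S(W,x)$ for $\mu$-a.e.~$x$. Together with (ii), this proves the first assertion.

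For the last assertion, fix $x\in\Sigma'$. As $\dim F_{k+1}(x)=d-k$, almost every $W\in G(d,k)$ satisfies $W\cap F_{k+1}(x)=\{0\}$. For such $W$ we have $p_j=j$ for all $j$, and so $S(W,x)=s_0$ by \eqref{e-top}. By \eqref{e-Gamma} and \eqref{e-S}, $S$ is a Borel function of $(W,x)$. Fubini's theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S6}

We begin with part (iii), which does not use Section~\ref{S-erg}, \ref{S4} or~\ref{S5}.

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
For the upper bound, let $\ba$ be arbitrary. We may assume that $\dA(\bT,W)<k$. Take $s\in(\dA(\bT,W),k]$ and $r\in(0,1)$, and let $r_I$ be as in Lemma~\ref{lem-cover}. Consider the words $I$ with $r_I\le r$ that have no shorter prefix with this property. By Lemma~\ref{lem-sv}(i), their cylinders cover $\Sigma$, and they satisfy $r_I\ge\alpha_-r$. By Lemma~\ref{lem-cover}, $P_W(K^\ba)$ is covered by at most
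\[
C(\alpha_-r)^{-s}\sum_{I\in\Sigma_*}\varphi^s(P_WT_I)
\]
sets of diameter at most $r$. The series converges, so $\overline{\dim}_{\rm B}P_W(K^\ba)\le s$. Now let $s$ decrease to $\dA(\bT,W)$.

For the lower bound, let $s\in(0,k]$ satisfy $P(W,s)>0$, and take $\nu$ from Proposition~\ref{pro-key} with $t=P(W,s)/2$. By \eqref{e-frost}, the function $\Phi$ of Lemma~\ref{lem-trans} is bounded. So for $\Leb$-a.e.~$\ba$, the measure $\nu^\ba$ on $P_W(K^\ba)$ satisfies \eqref{e-dens} almost everywhere. The first part of \eqref{e-dens} gives $\dim_{\rm H}P_W(K^\ba)\ge s$ by the mass distribution principle. By \eqref{e-zero}, we may let $s$ increase to $\dA(\bT,W)$ along a sequence.

If $P(W,k)>0$, take $s=k$. The second part of \eqref{e-dens} then says that $\nu^\ba$ has finite lower density with respect to Lebesgue measure on $W$, at $\nu^\ba$-almost every point. Such a measure is absolutely continuous \cite[Theorem~2.12]{Mat}. Hence $\mathcal H^k(P_W(K^\ba))>0$.
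\end{proof}

Parts (i) and (ii) both follow from the next proposition. The function $\psi$ in its proof, and the use of an equilibrium measure for $\psi$ to compare subspaces, are due to Feng and Xie \cite{FX}.

\begin{pro}\label{pro-span}
Let $W$ be a subspace and $1\le q\le\dim W$. Let $\mathcal V$ be a family of subspaces of dimension at least $q$ with $W^{\wedge q}\subset\sum_{V\in\mathcal V}V^{\wedge q}$. Then some $V\in\mathcal V$ satisfies
\[
\dA(\bT,V)\ge\min\{q,\dA(\bT,W)\}.
\]
\end{pro}

\begin{proof}
We may assume that $\mathcal V$ is finite. Put $s=\min\{q,\dA(\bT,W)\}$. By \eqref{e-zero}, $P(W,s)\ge0$, and it suffices to find $V\in\mathcal V$ with $P(V,s)\ge0$. Let
\[
\psi(I)=\sup_{J\in\Sigma_*}\varphi^s(P_{T_J^*W}T_I).
\]
By Lemma~\ref{lem-sv}(ii), $\psi$ is submultiplicative. Let $\mu$ be the measure given by Theorem~\ref{thm-VP}.

For any subspace $U$ of dimension at least $q$,
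\[
\int\frac{\varphi^s(P_UT_{x|n})}{\mu([x|n])}\,d\mu(x)\le Z_n(U,s).
\]
By Markov's inequality and the Borel--Cantelli lemma, for $\mu$-a.e.~$x$ the integrand is at most $n^2Z_n(U,s)$ for all large $n$. Thus $\Gamma_s(U,x)\le P(U,s)$ almost everywhere. Fix one point $x\in\Sigma'$ at which this holds for all $U=T_J^*V$ with $J\in\Sigma_*$ and $V\in\mathcal V$, and at which the conclusion of Theorem~\ref{thm-VP} holds.

Since $\psi(I)\ge\varphi^s(P_WT_I)$, Theorem~\ref{thm-VP} and Corollary~\ref{cor-dom} give a word $J$ with
\[
0\le P(W,s)\le h_\mu(\sigma)+\lim_{n\to\infty}\frac1n\log\psi(x|n)\le\Gamma_s(T_J^*W,x).
\]
The hypothesis implies that $(T_J^*W)^{\wedge q}\subset\sum_{V\in\mathcal V}(T_J^*V)^{\wedge q}$. So by Lemma~\ref{lem-exp}(ii) and \eqref{e-mono}, some $V\in\mathcal V$ satisfies
\[
\Gamma_s(T_J^*W,x)\le\Gamma_s(T_J^*V,x)\le P(T_J^*V,s)\le P(V,s).\qedhere
\]
\end{proof}

\begin{cor}\label{cor-generic}
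Let $W$ be a subspace and $1\le q\le\min\{\dim W,d-1\}$. Every $q$-dimensional subspace $V\subset W$ satisfies
\[
\dA(\bT,V)\le\min\{q,\dA(\bT,W)\}.
\]
Equality holds for almost every $V$, with respect to the invariant measure on the $q$-dimensional subspaces of $W$.
\end{cor}

\begin{proof}
The inequality holds because $P_V=P_VP_W$ has rank $q$. By Proposition~\ref{pro-span}, the lines $V^{\wedge q}$ for which it is strict do not span $W^{\wedge q}$. So some nonzero alternating $q$-form on $W$ vanishes on all these $V$. They form a null set, because the zero set of a nonzero polynomial on $W^q$ has Lebesgue measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i) and (ii)]
Part (ii) is Corollary~\ref{cor-generic} for the $k$-dimensional subspaces of $\R^d$. That corollary also gives
\begin{equation}\label{e-ell}
\dA(\bT,W)\le\min\{k,\dA(\bT)\}\le\ell\qquad(W\in G(d,k)).
\end{equation}

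Suppose that $\{T_i^{\wedge q}\}_{i=1}^m$ is irreducible with $\ell\le q\le k$, and let $W\in G(d,k)$. The orthogonal complement of $\sum_{J\in\Sigma_*}(T_J^*W)^{\wedge q}$ is a proper subspace invariant under all $T_i^{\wedge q}$, so it is zero. By Proposition~\ref{pro-span}, applied to $\R^d$, some word $J$ satisfies
\[
\dA(\bT,T_J^*W)\ge\min\{q,\dA(\bT)\}=\min\{k,\dA(\bT)\}.
\]
Now \eqref{e-zero}, \eqref{e-mono} and \eqref{e-ell} give \eqref{e-full}.

To count the values we cut by a generic subspace, a device of Lov\'asz \cite{Lov}. Suppose that $W_1,\ldots,W_N\in G(d,k)$ and that $\dA(\bT,W_i)$ is strictly increasing in $i$. Choose $L\in G(d,d-k+\ell)$ at random according to the invariant measure. Almost surely $V_i=L\cap W_i$ has dimension $\ell$, and its distribution is invariant under the orthogonal group of $W_i$. By Corollary~\ref{cor-generic} and \eqref{e-ell}, we can therefore fix $L$ so that
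\[
\dim V_i=\ell\quad\text{and}\quad\dA(\bT,V_i)=\dA(\bT,W_i)\le\ell\qquad(1\le i\le N).
\]
By Proposition~\ref{pro-span}, the line $V_i^{\wedge\ell}$ is not contained in $\sum_{j<i}V_j^{\wedge\ell}$. All these lines lie in $L^{\wedge\ell}$, so $N\le\dim L^{\wedge\ell}=\binom{d-k+\ell}{\ell}$.

It remains to check the inequality in \eqref{e-count}. For $\ell\le q\le k$, the sets $\{1,\ldots,d-k+q\}$ and $\{d-k+1,\ldots,d\}$ have exactly one $q$-element subset in common. Hence
\[
\binom{d-k+\ell}{\ell}\le\binom{d-k+q}{q}\le\binom dq-\binom kq+1.\qedhere
\]
\end{proof}

\section{Final remarks}\label{S7}

The bound $\binom{d-k+\ell}{\ell}$ is attained for all $1\le\ell\le k<d$. Let every $T_i$ equal ${\rm diag}(e^{-b_1},\ldots,e^{-b_d})$, where $b_1<\cdots<b_d$ are close to $(\log m)/(\ell-\frac12)$. Then $\ell-1<\dA(\bT)<\ell$. If $W$ is spanned by the coordinate vectors with indices $p_1<\cdots<p_k$, then
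\[
\dA(\bT,W)=\ell-1+\frac{\log m-b_{p_1}-\cdots-b_{p_{\ell-1}}}{b_{p_\ell}}.
\]
The $\binom{d-k+\ell}{\ell}$ possible tuples $(p_1,\ldots,p_\ell)$ give distinct rational functions of $(b_1,\ldots,b_d)$. For almost every choice of the $b_j$ they therefore give distinct values.

Hypothesis \eqref{e-norm} was used only to prove \eqref{e-trans}. Theorems~\ref{thm1}(iii) and~\ref{thm2}(iv) thus remain valid under any other condition that implies this estimate.

\end{document}
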